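\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,upgreek}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Vn}{\widehat V^n}

\begin{document}

\title[Sharp asymptotics for queueing systems with help]
{Sharp asymptotics for the ergodic control of many-server queueing systems with cross-trained servers}
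\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ergodic control of $d$ customer classes served by $d$ cross-trained pools of $n$ servers in the Halfin--Whitt regime. Biswas proved that the optimal values converge to that of a controlled diffusion when the cost is convex and every class abandons. We show that, under square-root staffing, the error is $O(n^{-1/2})$ for locally Lipschitz costs of polynomial growth, convex or not, and that this order is attained. For $\cC^1$ costs we find the exact coefficient of $n^{-1/2}$, with no regularity assumption on the optimal control. Abandonment is not needed if each class is stable on its own. If help cannot be amplified around a cycle of pools and the cost is coercive, the results hold whenever the limiting value is finite. An example shows that without these conditions the convergence itself can fail.
\end{abstract}

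\maketitle

\section{Introduction}

We study a service system in which $d$ classes of customers are handled by $d$ pools of $n$ servers each. Class $i$ has preemptive priority in pool $i$, where it is served at rate $\mu^n_i$. The servers are cross-trained. Those left idle by their own class may be lent to other classes, and pool $j$ then serves class $i$ at rate $\mu^n_{ij}$. Waiting customers of class $i$ abandon at rate $\gamma^n_i\ge0$. Every class loads its own pool critically, its arrival rate being $\lambda^n_i=n\mu^n_i+\ell^n_i\sqrt n$. The controller lends servers so as to minimize
\[
\limsup_{T\to\infty}\frac1T\,\Exp\int_0^T r(\hat Q^n(s))\,\D s,
\]
where $\hat Q^n$ is the vector of queue lengths divided by $\sqrt n$. Let $\Vn$ be the optimal value.

This problem was introduced by Biswas \cite{Bis}. His main result, \cite[Theorem~2.1]{Bis}, is that $\Vn\to\varrho_*$, the value of an ergodic control problem for a diffusion, when $r$ is convex and all limiting abandonment rates are positive. Here we determine the error in this approximation. For fixed service and abandonment rates and $\ell^n=\ell$, Theorems~\ref{T-rate} and~\ref{T-exp} give
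\begin{equation}\label{intro}
\Vn=\varrho_*+O(n^{-1/2}),\qquad\text{and}\qquad
\Vn=\varrho_*+\kappa\,n^{-1/2}+o(n^{-1/2})\quad\text{if } r\in\cC^1 .
\end{equation}
The constant $\kappa$ is expressed through the solution of the limiting Hamilton--Jacobi--Bellman (HJB) equation. For linear holding costs, \eqref{intro} determines the unscaled optimal cost up to $o(1)$, whereas the limit theorem determines it up to $o(\sqrt n)$. We use no convexity, and we allow classes that never abandon and would be unstable without help.

\medskip
\noindent{\bf Literature review:} Convergence of optimal values in the Halfin--Whitt regime was proved for discounted costs in \cite{AMR,Atar} and for ergodic costs in \cite{ABP,Bis,AP}. These works give no rate, and the ergodic ones assume abandonment. For tree networks with complete resource pooling, a different model from ours, the case without abandonment is listed as open in \cite{AP}, and stabilizability was later characterized in \cite{HAP}.

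Error bounds are usually obtained by inserting the solution of the limiting equation into the generator of the queue, and we do the same. Ata and Gurvich \cite{AG} obtained an unscaled optimality gap of logarithmic order for a discounted single-pool problem. For uncontrolled queues this is Stein's method \cite{Gur,BD}, and for discounted Markov decision processes see \cite{BGH}. The closest quantitative result we know is that of Abeille, Bouchard and Croissant \cite{ABC2}, on ergodic control of pure jump processes with a fixed action set and a contraction property. In our scaling their error is $O(n^{-\theta/2})$ for each $\theta<1$, and they construct a correction term under additional smoothness assumptions. For a finite horizon in dimension one they reach $\theta=1$ \cite{ABC1}. Correction terms for the uncontrolled single-class queue can be found in \cite{JLZ}.

\medskip
\noindent{\bf Motivation and comparison:} Three difficulties separate \eqref{intro} from these works.

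The first is regularity. Let $V$ solve the HJB equation. A Taylor expansion gives the rate $n^{-1/2}$ if $D^2V$ is Lipschitz, but in several dimensions elliptic theory does not provide this. We show that the Hamiltonian is locally Lipschitz, improving the H\"older estimates of \cite{Bis}. It follows that $D^2V$ is in the Zygmund class. This suffices, because the leading part of the generator is a symmetric second difference.

The second is that optimal controls may be discontinuous and non-unique, while servers are indivisible. We show that rounding an optimal action costs $o(n^{-1/2})$ at almost every state, and that the stationary laws of the queue cannot concentrate on the exceptional states.

The third is that without abandonment the uniform stability used in \cite{Bis} can fail, and a finite cost controls few moments. We prove that $\nabla V$ grows no faster than the cost, so that errors can be bounded by the cost itself. The proof uses the doubling of variables device (see \cite{CIL}) with an asymmetric $\ell^1$ gauge. In summary, we
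\begin{itemize}
\item obtain the optimal rate of convergence, and an explicit policy achieving it;
\item identify the second term of the asymptotic expansion of $\Vn$;
\item extend both results to systems without abandonment, and show by an example that an unconditional extension is false.
\end{itemize}

\medskip
\noindent{\bf Notations:} We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms, $\jb x=(1+|x|^2)^{1/2}$, and $x^\pm$ for coordinatewise positive and negative parts. The $e_i$ are the unit vectors, $B_R(x)$ is an open ball, and $B_R=B_R(0)$. For a measure $\uppi$ we put $\uppi(f)=\int f\,\D\uppi$. Positive constants $C,c$ may change from line to line and never depend on $n$ or on the discount rate $\alpha$. Standard elliptic estimates are taken from \cite{GT}.

Section~\ref{S-main} describes the model and states the main results. Section~\ref{S-diff} states what we need about the limiting problem, and Section~\ref{S-stab} proves it. The main results are proved in Section~\ref{S-opt}.

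\section{Setting and main results}\label{S-main}

Let $X^n_i$ be the number of class $i$ customers in the system. Of these, $X^n_i\wedge n$ are served in pool $i$, $Z^n_{ij}$ are served in pool $j\ne i$, and the remaining $Q^n_i$ wait. The process $X^n_i$ increases by one at rate $\lambda^n_i$ and decreases by one at rate
\[
\mu^n_i(X^n_i\wedge n)+\sum_{j\ne i}\mu^n_{ij}Z^n_{ij}+\gamma^n_iQ^n_i .
\]

\smallskip
\emph{The Halfin--Whitt regime.} Put $h=n^{-1/2}$, $\mu^n_{ii}=\mu^n_i$ and $\ell^n_i=h(\lambda^n_i-n\mu^n_i)$. We assume that
\[
\mu^n_{ij}\to\mu_{ij}\ge0,\qquad \mu_i:=\mu_{ii}>0,\qquad \ell^n_i\to\ell_i\in\R,\qquad \gamma^n_i\to\gamma_i\ge0,
\]
and that $\gamma^n_i=0$ whenever $\gamma_i=0$. Then $a^n_i:=\lambda^n_i/n\to\lambda_i:=\mu_i$. The size of the perturbation is
\[
\delta_n:=h+|\mu^n-\mu|+|\ell^n-\ell|+|\gamma^n-\gamma| .
\]
We call $\mu^n=\mu$, $\ell^n=\ell$, $\gamma^n=\gamma$ the \emph{standard case}. There $\delta_n=n^{-1/2}$.

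\subsection{Control problem formulation}

The scaled state $\hat X^n=h(X^n-(n,\dots,n))$ lives on $\Sn=h\{-n,-n+1,\dots\}^d$. For $x\in\Rd$ let
\[
\cZ(x)=\Bigl\{z\in\R_+^{d\times d}:\ \sum_jz_{ij}\le x_i^+\ \ \forall i,\quad \sum_iz_{ij}\le x_j^-\ \ \forall j\Bigr\},\qquad
q_i(x,z)=x_i^+-\sum_jz_{ij}.
\]
Note that $z_{ii}=0$ on $\cZ(x)$. In the notation of \cite{Bis}, $z_{ij}=u_{ij}x_j^-$. The scaled action $\hat Z^n=hZ^n$ at a state $x\in\Sn$ must lie in $\cZ_n(x)=\cZ(x)\cap h\ZZ^{d\times d}$, and $\hat Q^n=q(\hat X^n,\hat Z^n)$. Let $\cK$ and $\cK_n$ be the graphs of $\cZ$ and $\cZ_n$. Define
\[
b_i(x,z)=\ell_i+\mu_ix_i^--\sum_j\mu_{ij}z_{ij}-\gamma_iq_i(x,z),
\]
and define $b^n$ likewise from the $n$-th parameters. The generator of $\hat X^n$ is exactly
\begin{equation}\label{gen}
\cA_nf(x,z)=\sum_ia^n_i\,\Delta^h_if(x)+\sum_ib^n_i(x,z)\,\nabla^h_if(x),
\end{equation}
where
\[
\Delta^h_if(x)=\frac{f(x+he_i)-2f(x)+f(x-he_i)}{h^2},\qquad \nabla^h_if(x)=\frac{f(x)-f(x-he_i)}{h}.
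\]

A policy is \emph{admissible} if it is progressively measurable, $(\hat X^n,\hat Z^n)\in\cK_n$ at all times, and $f(\hat X^n(t))-\int_0^t\cA_nf(\hat X^n,\hat Z^n)\,\D s$ is a martingale for each finitely supported $f$. This includes the policies of \cite{Bis}. Our upper bounds use only deterministic stationary Markov policies, so the results hold for either class.

The running cost $r:\R^d_+\to\R_+$ satisfies, for some $m\ge1$,
\begin{equation}\label{cost}
|r(q)-r(q')|\le C(\jb q+\jb{q'})^{m-1}|q-q'| .
\end{equation}
We write $r(x,z)$ for $r(q(x,z))$. Let $J^n(Z)$ be the long-run average cost of a policy $Z$ and $\Vn=\inf_ZJ^n(Z)$. The initial state is deterministic and arbitrary.

The limiting controlled diffusion is
\begin{equation}\label{sde}
\D X_t=b(X_t,Z_t)\,\D t+\operatorname{diag}(\sqrt{2\lambda_i})\,\D W_t,\qquad Z_t\in\cZ(X_t),
\end{equation}
with $Z$ non-anticipative. Its generator is
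\[
Lf(x,z)=\Lambda f(x)+b(x,z)\cdot\nabla f(x),\qquad \Lambda=\sum_i\lambda_i\partial_{ii}.
\]
Let $\varrho_*\in[0,\infty]$ be the infimum of $\limsup_TT^{-1}\Exp\int_0^Tr(X_t,Z_t)\,\D t$. Let $\cG$ be the set of probability measures $\uppi$ on $\cK$ with $\uppi(Lf)=0$ for all $f\in\cC^2_c(\Rd)$, and let $\cG_*=\{\uppi\in\cG:\uppi(r)=\varrho_*\}$ be the set of optimal ones.

\subsection{The main results}

We work under either of two conditions.
\begin{itemize}
\item[(A)] For every $i$, either $\gamma_i>0$ or $\ell_i<0$.
\item[(B)] There are $w_1,\dots,w_d>0$ with $w_i(\mu_{ij}-\gamma_i)\le w_j\mu_j$ for all $i\ne j$, and $r(q)\ge c|q|^m-C$.
\end{itemize}

Condition (A) says that each class is stable without help, and it holds in \cite{Bis}. Condition (B) allows any $\ell$, and allows $\gamma=0$. It holds, for coercive $r$, if every pool serves its own class fastest ($w_i=1$), or if every class is served fastest by its own pool ($w_i=1/\mu_i$). It excludes cycles of help that create capacity; for the effect of such cycles in other networks see \cite{AMS}.

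Condition (B) covers systems in which help is indispensable. For instance, let $\gamma=0$ and $\mu_{ij}=1$ for all $i,j$. Under a work-conserving control, $S=\sum_iX_i$ has drift $\sum_i\ell_i+S^-$ and the total queue is $S^+$. Hence $\varrho_*<\infty$ as soon as $\sum_i\ell_i<0$, even if some $\ell_i$ are positive.

When $\varrho_*<\infty$, let $V$ be the solution of the HJB equation given by Theorem~\ref{T-HJB} below. The \emph{greedy policy} $z^*_n$ chooses, at $x\in\Sn$, any minimizer of $b(x,z)\cdot\nabla V(x)+r(x,z)$ over $z\in\cZ_n(x)$.

\begin{theorem}\label{T-rate}
Assume \eqref{cost} and either {\rm(A)} or {\rm(B)}. If $\varrho_*=\infty$, which cannot happen under {\rm(A)}, then $\Vn\to\infty$. If $\varrho_*<\infty$, then for all large $n$,
\[
\varrho_*-C\delta_n\;\le\;\Vn\;\le\;J^n(z^*_n)\;\le\;\varrho_*+C\delta_n .
\]
\end{theorem}

To state the expansion, define on $\cK$
\begin{equation}\label{En}
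\cE_n=\sum_i\Bigl(a^n_i-\lambda_i-\frac h2\,b_i\Bigr)\partial_{ii}V+(b^n-b)\cdot\nabla V .
\end{equation}

\begin{theorem}\label{T-exp}
Suppose in addition that $\varrho_*<\infty$ and $r\in\cC^1(\R^d_+)$. Then
\[
\Vn=\varrho_*+\min_{\uppi\in\cG_*}\uppi(\cE_n)+o(\delta_n).
\]
In particular, in the standard case,
\[
\lim_{n\to\infty}\sqrt n\,(\Vn-\varrho_*)=\kappa:=\min_{\uppi\in\cG_*}\int_\cK\sum_i\Bigl(\ell_i-\frac12b_i(x,z)\Bigr)\partial_{ii}V(x)\,\uppi(\D x,\D z).
\]
If the minimizer in the HJB equation is unique for almost every $x$, then $J^n(z^*_n)-\Vn=o(\delta_n)$.
\end{theorem}

The next theorem shows that the rate is optimal, that convexity cannot replace differentiability in Theorem~\ref{T-exp}, and that the alternative ``(A) or (B)'' cannot be dropped.

\begin{theorem}\label{T-sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For every $d$ there is a standard system satisfying {\rm(A)}, with a smooth convex cost, for which $\kappa\ne0$.
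\item[(b)] There is a standard system satisfying {\rm(A)}, with a convex Lipschitz cost, for which $\sqrt n(\Vn-\varrho_*)$ does not converge.
\item[(c)] There is a system with $d=4$, $\gamma=0$, $r(q)=\sum_iq_i$ and $\delta_n=O(n^{-1/2})$ for which $\varrho_*<\infty$, while $\Vn=\infty$ for every $n$.
\end{enumerate}
\end{theorem}

\section{The ergodic control problem for the diffusion}\label{S-diff}

Fix one of the conditions (A), (B) that holds, and define the weights
\[
\beta(x)=\begin{cases}1+|x|_1&\text{under (A)},\\[2pt] 1+|x^-|_1+\sum_{i:\gamma_i>0}x_i^+&\text{under (B)},\end{cases}
\qquad \omega_k(x)=\beta(x)^k\jb x^m .
\]
They vary by bounded factors on balls of fixed radius, and $1\le\beta\le C\jb x$. On $\cK$ we have $|z|_1\le|x^-|_1$, and therefore
\begin{equation}\label{bbd}
|b|+|b^n|\le C\beta,\qquad |b^n-b|\le C\delta_n\beta,\qquad |x|\le C(|q|+\beta).
\end{equation}
On $\{\beta\le M\}$ we thus have $\jb x^m\le C_M(1+r)$ under either condition. Hence, for all $k\ge0$ and $M\ge1$,
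\begin{equation}\label{absorb}
\omega_k\le M^{-1}\omega_{k+1}+C_{M,k}(1+r)\qquad\text{on }\cK .
\end{equation}

We use two standard facts about a Borel drift $\bar b$ of at most linear growth. First, the equation \eqref{sde} with drift $\bar b(X_t)$ has a unique strong solution \cite[Theorem~2.2.12]{ABG}. Second, at most one probability measure $\nu$ satisfies $\nu(\Lambda f+\bar b\cdot\nabla f)=0$ for all $f\in\cC_c^2$, and such a $\nu$ is equivalent to Lebesgue measure \cite[Section~2.6]{ABG}.

Let $H(x,p)=\min_{z\in\cZ(x)}\{b(x,z)\cdot p+r(x,z)\}$.

\begin{theorem}\label{T-HJB}
Assume \eqref{cost} and either {\rm(A)} or {\rm(B)}. Then $\varrho_*=\inf_{\uppi\in\cG}\uppi(r)$ for every initial state, and this is finite under {\rm(A)}. If $\varrho_*<\infty$, there is a solution $V\in\cC^2(\Rd)$ of
\begin{equation}\label{HJB}
\Lambda V+H(x,\nabla V)=\varrho_*
\end{equation}
with the following properties, for some integer $k\ge3$.
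\begin{enumerate}
\item[(i)] $V\in W^{3,p}_{\rm loc}$ for all $p<\infty$, and $\jb x^{-1}|V|+|\nabla V|+|D^2V|+|\nabla\Lambda V|\le C\omega_k$ a.e. Also $V^-/\omega_k\to0$ as $|x|\to\infty$.
\item[(ii)] $|D^2V(x+y)-2D^2V(x)+D^2V(x-y)|\le C\omega_k(x)|y|$ for all $x$ and all $|y|\le1$.
\item[(iii)] Every Borel minimizing selector of \eqref{HJB} is optimal. The set $\cG_*$ is nonempty and compact, and $\uppi\mapsto\uppi(g)$ is continuous on it whenever $g$ is continuous and $|g|\le C\omega_{k+1}$.
\end{enumerate}
\end{theorem}

An optimal control can thus be taken Markov, with a strong solution, so $\varrho_*$ is the value considered in \cite{Bis}. Existence of a $\cC^2$ solution for convex $r$ and positive $\gamma_i$ is \cite[Theorem~3.1]{Bis}. As there, we use ergodic occupation measures and a vanishing discount, following \cite{ABG}.

\section{Stability and related results}\label{S-stab}

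We begin by comparing the action sets at two states.

\begin{lemma}\label{L-mimic}
Let $x,y\in\Rd$ and $z\in\cZ(x)$. There is $\tilde z\in\cZ(y)$ with $z-\tilde z=\zeta'+\zeta''$, where $\zeta',\zeta''\ge0$ and
\[
\sum_j\zeta'_{ij}\le(x_i^+-y_i^+)^+,\qquad\sum_i\zeta''_{ij}\le(x_j^--y_j^-)^+ .
\]
In particular, $|z-\tilde z|_1\le|x-y|_1$.
\end{lemma}

\begin{proof}
Let $s_i=1\wedge(y_i^+/x_i^+)$ and $t_j=1\wedge(y_j^-/x_j^-)$, with the value $1$ when the denominator vanishes. Take $\tilde z_{ij}=s_it_jz_{ij}$, $\zeta'_{ij}=(1-s_i)z_{ij}$ and $\zeta''_{ij}=s_i(1-t_j)z_{ij}$.
\end{proof}

So $\cZ$ is a continuous compact-valued correspondence, and Borel minimizing selectors exist. Since $b$ and $q$ are Lipschitz in $(x,z)$, we also get, for $|x-y|\le12$,
\begin{equation}\label{Hlip}
\begin{gathered}
|H(x,p)|\le C\beta(x)|p|+C\jb x^m,\\
|H(x,p)-H(y,p')|\le C\beta(x)|p-p'|+C(|p|+\jb x^{m-1})|x-y| .
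\end{gathered}
\end{equation}

\subsection{Moment bounds}

In this subsection $\cL$ stands for $L$ or $\cA_n$. Let $\cG_n$ be the set of probability measures $\uppi$ on $\cK_n$ with $\uppi(\cA_nf)=0$ for all finitely supported $f$.

\begin{lemma}\label{L-lyap}
For each $k\ge3$ there are $\Psi_k\in\cC^2(\Rd)$ with $\Psi_k\ge\omega_k$, and constants $C_k,n_k$, such that
\[
\cL\Psi_k\le C_k(1+r)-\omega_k
\]
for all feasible $(x,z)$, where $n\ge n_k$ if $\cL=\cA_n$. Under {\rm(A)} the term $r$ can be omitted.
\end{lemma}

\begin{proof}
On $\cK$ we have $b_i=\ell_i+\mu_ix_i^-$ if $x_i\le0$, and $b_i\le\ell_i-\gamma_iq_i$ if $x_i>0$. Moreover $q_i\le x_i^+\le q_i+|x^-|_1$. For $s\ge3$ put
\[
\phi_s(x)=1+\sum_i(x_i^-)^s+\sum_{i:\gamma_i>0}(x_i^+)^s .
\]
These relations give $x\cdot b\le C|x|$ and
\[
b\cdot\nabla\phi_s\le C\phi_s^{1-1/s}-c\sum_i(x_i^-)^s-c\sum_{i:\gamma_i>0}q_i^s\le C-c\phi_s .
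\]
The same holds for $b^n$ when $n$ is large. We record for later use that
\begin{equation}\label{basic}
L\jb x^t\le C\jb x^{t-1}\quad(t>0),\qquad L\phi_s\le C-c\phi_s .
\end{equation}
Let $\mathbf b$ be the drift of $\cL$, and put $h=0$ if $\cL=L$. By \eqref{gen} and \eqref{bbd},
\begin{equation}\label{taylor}
|\cL f-\mathbf b\cdot\nabla f|\le C(1+h\beta(x))\sup_{B_1(x)}|D^2f| .
\end{equation}

Under (A), take $s=k+m+1$ and $\Psi=\phi_s+\sum_{i:\gamma_i=0}(x_i^+)^s$, which is comparable to $\jb x^s$. Since $\ell_i<0$ when $\gamma_i=0$, we get $\mathbf b\cdot\nabla\Psi\le C-c\jb x^{s-1}$. The error \eqref{taylor} is at most $C\jb x^{s-2}+Ch\jb x^{s-1}$. So $\cL\Psi\le C-c\omega_k$ for small $h$.

Under (B), take $\Psi=\phi_k\jb x^m$, which is comparable to $\omega_k$. Here $|D^2\Psi|\le C\omega_{k-2}$, and so
\[
\cL\Psi\le C\jb x^m-c\omega_k+C\beta^k\jb x^{m-1}+C\omega_{k-1}.
\]
The third term is at most $\frac c4\omega_k+C$. The first and the last are absorbed by \eqref{absorb}, which leaves $\cL\Psi\le C(1+r)-\frac c2\omega_k$.

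In both cases a large multiple of $\Psi$ has the required properties.
\end{proof}

Only finitely many values of $k$ will be used, and $n$ is always assumed to exceed the corresponding $n_k$.

\begin{lemma}\label{L-occ}
The following hold for the diffusion and for the $n$-th system.
\begin{enumerate}
\item[(a)] If a control has finite cost $J$, its mean empirical measures are tight. Each limit point $\uppi$ lies in $\cG$ (respectively $\cG_n$) and satisfies $\uppi(r)\le J$.
\item[(b)] Let $f\in\cC^2$ be bounded below and $\eps<1$. If $\cL f+r\le\varrho+\eps(1+r)$ along a Markov control, then the cost of this control is at most $(\varrho+\eps)/(1-\eps)$.
\item[(c)] Let $\uppi\in\cG$ or $\cG_n$ with $\uppi(r)<\infty$. Then $\uppi(\omega_k)\le C_k(1+\uppi(r))$ for $k\ge3$. Moreover $\uppi(\cL f)=0$ for every $f\in\cC^2$ with $\jb x^{-1}|f|+|\nabla f|+|D^2f|\le C\omega_k$.
\item[(d)] If such measures $\uppi_j$ converge weakly to $\uppi$ and $\uppi_j(r)\to\uppi(r)<\infty$, then $\omega_k$ is uniformly integrable with respect to $\{\uppi_j\}$.
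\end{enumerate}
\end{lemma}

\begin{proof}
Dynkin's formula, localized at exit times from balls, gives (b). It also gives
\[
\Exp\int_0^T\omega_3\,\D t\le\Psi_3(X_0)+C_3\,\Exp\int_0^T(1+r)\,\D t .
\]
This yields the tightness in (a). The rest of (a) follows from Dynkin's formula for compactly supported functions and from lower semicontinuity.

For (c), choose smooth concave functions $\theta_N$, constant on $[2N,\infty)$, with $0\le\theta_N'\uparrow1$. Then $\theta_N(\Psi_k)$ is constant off a compact set, and concavity gives $\cL\theta_N(\Psi_k)\le\theta_N'(\Psi_k)\cL\Psi_k$. Hence $\uppi(\theta'_N(\Psi_k)\omega_k)\le C_k(1+\uppi(r))$, and we let $N\to\infty$. Next let $\chi_R=\chi(\cdot/R)$, where $\chi\in\cC_c^\infty$ equals $1$ near the origin. By \eqref{bbd} and \eqref{taylor}, $|\cL(\chi_Rf)|\le C\omega_{k+1}$ uniformly in $R\ge1$. Dominated convergence gives $\uppi(\cL f)=0$.

In (d), the continuous nonnegative function $r$ is uniformly integrable. The claim then follows from \eqref{absorb} and the bound on $\uppi_j(\omega_{k+1})$ in (c).
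\end{proof}

\subsection{Regularity}

\begin{lemma}\label{L-reg}
Let $u\in\cC^2(B_6(x))$ solve $\Lambda u+H(\cdot,\nabla u)=\alpha u+\varrho$, with $\alpha\in[0,1]$ and $\varrho\in\R$. Write $\beta=\beta(x)$.
\begin{enumerate}
\item[(a)] $|\nabla u(x)|\le C\beta\sup_{B_1(x)}|u|+C(\jb x^m+|\varrho|)$.
\item[(b)] Let $\Xi=\jb x^m+|\varrho|+\sup_{B_6(x)}(|\nabla u|+\alpha|u|)$. Then $u\in W^{3,p}(B_1(x))$ for all $p<\infty$, and for $|y|\le1$,
\begin{gather*}
\|D^2u\|_{\cC^{0,1/2}(B_1(x))}+\|\nabla\Lambda u\|_{L^\infty(B_1(x))}\le C\beta^3\Xi,\\
|D^2u(x+y)-2D^2u(x)+D^2u(x-y)|\le C\beta^3\Xi\,|y| .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
With a minimizing selector, $u$ solves a linear equation whose drift is bounded by $C\beta$. Rescaling $B_{1/\beta}(x)$ to the unit ball and applying the interior $W^{2,p}$ estimate gives (a).

For (b), all balls are centred at $x$. Let $f=\Lambda u=\alpha u+\varrho-H(\cdot,\nabla u)$. By \eqref{Hlip}, $|f|\le C\beta\Xi$ on $B_6$. The interior estimate for $\Lambda$, applied to $u-u(x)$, gives $\|\nabla u\|_{\cC^{0,1/2}(B_5)}\le C\beta\Xi$. By \eqref{Hlip} again, $\|f\|_{\cC^{0,1/2}(B_5)}\le C\beta^2\Xi$. Schauder's estimate gives $\|D^2u\|_{\cC^{0,1/2}(B_4)}\le C\beta^2\Xi$. A third use of \eqref{Hlip} shows that $f$ is Lipschitz on $B_4$ with constant $C\beta^3\Xi$.

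The last step is classical. Let $\Gamma$ be the fundamental solution of $\Lambda$ and $g=1_{B_4}\partial_lf$. Then $\partial_lu=\Gamma*g+v$ on $B_4$, where $\Lambda v=0$ and $|v|\le C\beta^3\Xi$. The derivatives of $v$ obey bounds of the same form on $B_2$. The Calder\'on--Zygmund inequality gives $\Gamma*g\in W^{2,p}_{\rm loc}$. Since $|\nabla\Gamma(\xi)|\le C|\xi|^{1-d}$ and $|D^3\Gamma(\xi)|\le C|\xi|^{-1-d}$, splitting the integral at $|\xi|=2|y|$ gives
\[
\int_{\Rd}|\nabla\Gamma(\xi+y)-2\nabla\Gamma(\xi)+\nabla\Gamma(\xi-y)|\,\D\xi\le C|y| .
\]
So the second differences of $\nabla\Gamma*g$ are at most $C\|g\|_\infty|y|$, as required.
\end{proof}

\subsection{The discounted equation}

For $\alpha\in(0,1)$ there is $V_\alpha\in\cC^2(\Rd)$ with
\begin{equation}\label{disc}
\Lambda V_\alpha+H(x,\nabla V_\alpha)=\alpha V_\alpha,\qquad 0\le V_\alpha\le K_\alpha\jb x^m .
\end{equation}
Indeed, $H$ is locally Lipschitz and grows linearly in $p$. So the Dirichlet problem on $B_R$ with zero boundary data is solvable by the Leray--Schauder theorem, as in \cite[Theorem~3.5.3]{ABG} and \cite{Bis}. The function $0$ is a subsolution. By \eqref{basic}, $K(\jb x^m+K')$ is a supersolution for suitable $K,K'$ depending on $\alpha$. Lemma~\ref{L-reg} then allows us to let $R\to\infty$.

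Let $z_\alpha$ be a Borel minimizing selector of \eqref{disc}, and put $L_\alpha f(x)=Lf(x,z_\alpha(x))-\alpha f(x)$. We need bounds on $V_\alpha$ that are uniform in $\alpha$.

\begin{lemma}\label{L-A}
Under {\rm(A)}, $\alpha V_\alpha(0)\le C$ and $|V_\alpha-V_\alpha(0)|\le C\Psi_3$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a multiple of $\Psi_3$ with $L\Psi+r\le C-\omega_3$ on $\cK$. At a maximum point $x_0$ of $V_\alpha-\Psi$, \eqref{disc} gives $0\le\alpha V_\alpha(x_0)\le C-\omega_3(x_0)$. Hence $x_0$ lies in a fixed ball, and $\alpha V_\alpha\le C+\Psi$ everywhere. At a minimum point $x_1$ of $V_\alpha+\Psi$ we get
\[
\omega_3(x_1)-C\le\alpha V_\alpha(x_1)\le\alpha V_\alpha(0)+\Psi(0)\le C .
\]
So there is a closed ball $B$ containing $0$, independent of $\alpha$, such that
\[
\min_BV_\alpha-\Psi\le V_\alpha\le\max_BV_\alpha+\Psi\qquad\text{on }\Rd .
\]
It remains to bound $o_\alpha=\max_BV_\alpha-\min_BV_\alpha$. Suppose that $o_\alpha\to\infty$ along a sequence. The functions $u_\alpha=(V_\alpha-\min_BV_\alpha)/o_\alpha$ are locally bounded, and $Lu_\alpha(x,z_\alpha(x))\to0$ locally uniformly. A subsequence converges in $\cC^1_{\rm loc}$, and weakly in $W^{2,p}_{\rm loc}$, to a solution of $\Lambda u+\bar b\cdot\nabla u=0$ with $\bar b$ locally bounded. We have $0\le u\le1$ on $\Rd$, and $u$ takes both values $0$ and $1$ on $B$. This contradicts the strong maximum principle.
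\end{proof}

We turn to (B). Choose $\eta\in(0,1]$ with $\eta w_i\gamma_i\le w_j\mu_j$ for all $i,j$, and define the convex gauge
\[
N(v)=\sum_iw_i(v_i^++\eta v_i^-).
\]
It is comparable to $|v|$. Let $N'(v;v')$ be its one-sided derivative at $v$ in the direction $v'$. Let $x^o=(-2,\dots,-2)$ and $B^o=B_1(x^o)$.

\begin{lemma}\label{L-contr}
Assume {\rm(B)}, and let $x,y,z,\tilde z$ be as in Lemma~\ref{L-mimic}. Then
\[
N'\bigl(y-x;\,b(y,\tilde z)-b(x,z)\bigr)\le-c\,\bigl(N(y-x)\wedge1\bigr)1_{B^o}(x).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\xi\cdot(b(y,\tilde z)-b(x,z))$ for each subgradient $\xi$ of $N$ at $y-x$. Such a $\xi$ has $\xi_i\in[-\eta w_i,w_i]$, with $\xi_i=w_i$ if $y_i>x_i$ and $\xi_i=-\eta w_i$ if $y_i<x_i$. The quantity to be bounded equals
\[
-\sum_i|\xi_i|\mu_i|y_i^--x_i^-|-\sum_i|\xi_i|\gamma_i|y_i^+-x_i^+|+\sum_{i\ne j}\xi_i(\mu_{ij}-\gamma_i)(\zeta'_{ij}+\zeta''_{ij}).
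\]
Row $i$ of $\zeta'$ vanishes unless $y_i<x_i$. In that case $\xi_i<0$, and the row contributes at most $|\xi_i|\gamma_i|y_i^+-x_i^+|$.

Column $j$ of $\zeta''$ vanishes unless $y_j>x_j$, and in that case $\xi_j=w_j$. By (B) and the choice of $\eta$, we have $\xi_i(\mu_{ij}-\gamma_i)\le w_j\mu_j$ for all $i\ne j$. So the column contributes at most $|\xi_j|\mu_j|y_j^--x_j^-|$. The total is therefore nonpositive.

If $x\in B^o$, then $z=\tilde z=0$ and $|y_i^--x_i^-|\ge|y_i-x_i|\wedge1$. The first sum then gives the stated bound.
\end{proof}

\begin{lemma}\label{L-double}
Assume {\rm(B)}. Let $g\in\cC^2$ be nonnegative and satisfy $L_\alpha g\le C_01_{B_R}-c_0\jb x^{m-1}$ with $c_0>0$. Then, for all $x,y$ and with $s=|y-x|$,
\[
V_\alpha(y)-V_\alpha(x)\le C\bigl[(s+s^m)g(x)+s+s^{m+1}\bigr].
\]
The constant depends on $C_0,c_0,R$, but not on $\alpha$.
\end{lemma}

\begin{proof}
Let $\psi=1-e^{-K|x-x^o|^2}$. Then
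\[
L\psi=e^{-K|x-x^o|^2}\Bigl(2K\sum_i\lambda_i+2K\,b\cdot(x-x^o)-4K^2\sum_i\lambda_i(x_i-x_i^o)^2\Bigr).
\]
Since $b\cdot(x-x^o)\le C\jb x$, for large $K$ this is negative off $B^o$, uniformly on bounded sets and in the action. So for a large $K'$ the function $\tilde g=g+K'\psi$ satisfies
\[
L_\alpha\tilde g\le C1_{B^o}-c_0\jb x^{m-1}.
\]
For $s\ge0$ define
\[
F(x,s)=K_1(s+s^m)\tilde g(x)+K_2(s+s^{m+1}).
\]
Take $x\ne y$, $s=N(y-x)$ and $z=z_\alpha(x)$. Let $\tilde z$ be given by Lemma~\ref{L-mimic}, and put $v=b(y,\tilde z)-b(x,z)$. By \eqref{cost},
\[
|r(y,\tilde z)-r(x,z)|\le C(s+s^m)\jb x^{m-1}.
\]
Also $\partial_sF\ge K_2(1+s^m)$ and $(1+s^m)(s\wedge1)\ge\frac12(s+s^m)$. Choosing first $K_1$ and then $K_2$ large, Lemma~\ref{L-contr} gives
\begin{equation}\label{super}
L_\alpha F(\cdot,s)(x)+\partial_sF(x,s)\,N'(y-x;v)+r(y,\tilde z)-r(x,z)\le0 .
\end{equation}

Let $\Theta=\jb x^{m+1}$. By \eqref{basic}, $L\Theta\le\alpha\Theta+C_\alpha$. For $\eps>0$ the function
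\[
\Phi(x,y)=V_\alpha(y)-V_\alpha(x)-F(x,N(y-x))-\eps\Theta(x)-\eps\Theta(y)
\]
attains its maximum at some point $(x,y)$. Suppose that the maximum is positive. Then $x\ne y$, and we use the notation above.

The map $t\mapsto\Phi(x+t,y+t)$, $t\in\Rd$, is $\cC^2$ and is maximal at $t=0$. So the operator $\Lambda+b(x,z)\cdot\nabla$, acting in $t$, gives a nonpositive value at $t=0$. The one-sided derivative of $\Phi(x,\cdot)$ at $y$ in the direction $v$ is also nonpositive. Adding these two inequalities,
\[
L(V_\alpha-\eps\Theta)(y,\tilde z)-L(V_\alpha+\eps\Theta)(x,z)\le LF(\cdot,s)(x,z)+\partial_sF(x,s)\,N'(y-x;v).
\]
By \eqref{disc}, $LV_\alpha(y,\tilde z)\ge\alpha V_\alpha(y)-r(y,\tilde z)$ and $LV_\alpha(x,z)=\alpha V_\alpha(x)-r(x,z)$. Together with \eqref{super} this gives $\alpha\Phi(x,y)\le2\eps C_\alpha$.

Thus $\Phi\le2\eps C_\alpha/\alpha$ everywhere. Letting $\eps\to0$ yields $V_\alpha(y)-V_\alpha(x)\le F(x,N(y-x))$, which implies the claim.
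\end{proof}

\begin{lemma}\label{L-B}
Assume {\rm(B)}, and suppose that $\uppi(r)<\infty$ for some $\uppi\in\cG$. Then
\[
\alpha V_\alpha(0)\le C,\qquad|\nabla V_\alpha|\le C\jb x^m,\qquad V_\alpha-V_\alpha(0)\ge-C\bigl(\beta^{m+1}+\jb x^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $G=\phi_{m+2}^{(m+1)/(m+2)}+\jb x^{1/2}$. By \eqref{basic} and concavity, $LG\le C-c\beta^{m+1}$. The coercivity of $r$ and \eqref{bbd} then give
\begin{equation}\label{coer}
r-LG\ge c\jb x^m-C\qquad\text{on }\cK .
\end{equation}
For fixed $\alpha$, Lemma~\ref{L-reg} shows that Lemma~\ref{L-occ}(c) applies to $V_\alpha$. Integrating $LV_\alpha+r\ge\alpha V_\alpha$ gives $\alpha\,\uppi(V_\alpha)\le\uppi(r)$. Also $\uppi(G)<\infty$. So the minimum $M_\alpha$ of $V_\alpha+G$, attained at some $x_\alpha$, satisfies $\alpha M_\alpha\le C$.

Put $U=V_\alpha+G-M_\alpha+1\ge1$. By \eqref{coer},
\[
L_\alpha U\le C-c\jb x^m .
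\]
Since $L_\alpha U(x_\alpha)\ge-1$, the points $x_\alpha$ stay in a fixed ball. Lemma~\ref{L-double} with $g=U$ and $x=x_\alpha$ now gives $V_\alpha(y)-V_\alpha(x_\alpha)\le C\jb y^{m+1}$. Hence $U\le C\jb x^{m+1}$.

Next take $g=U^\theta$ with $\theta=m/(m+1)$. Concavity and the bounds $1\le U\le C\jb x^{m+1}$ give
\[
L_\alpha g\le\theta U^{-1/(m+1)}L_\alpha U\le C1_{B_R}-c\jb x^{m-1}
\]
for a fixed $R$. Since $g\le C\jb x^m$, a second application of Lemma~\ref{L-double}, with $y\to x$, gives $|\nabla V_\alpha|\le C\jb x^m$. In particular $|V_\alpha(0)-V_\alpha(x_\alpha)|\le C$. The other two bounds now follow from $\alpha M_\alpha\le C$ and $U\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-HJB}]
Let $\bar\varrho=\inf_\cG\uppi(r)$. By Lemma~\ref{L-occ}(a), $\bar\varrho\le\varrho_*$. Under (A), Lemma~\ref{L-lyap} shows that the control $z=0$ has finite cost. We may thus assume that $\bar\varrho<\infty$.

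By Lemmas~\ref{L-reg}, \ref{L-A} and~\ref{L-B}, along some sequence $\alpha\to0$ we have $\alpha V_\alpha(0)\to\varrho$ and $V_\alpha-V_\alpha(0)\to V$ in $\cC^2_{\rm loc}$. The limit solves $\Lambda V+H(x,\nabla V)=\varrho$. Under (A), $V$ and $\nabla V$ have polynomial growth. Under (B), $|\nabla V|\le C\jb x^m$ and $V^-\le C(\beta^{m+1}+\jb x^{1/2})$. In both cases Lemma~\ref{L-reg}(b) gives (i) and (ii) for large $k$.

Since $LV+r\ge\varrho$ on $\cK$, Lemma~\ref{L-occ}(c) gives $\varrho\le\bar\varrho$. For $\eps>0$ the function $f=V+\eps\Psi_k$ is bounded below, by (i). Along a minimizing selector it satisfies $Lf+r\le\varrho+\eps C_k(1+r)$. By Lemma~\ref{L-occ}(b), letting $\eps\to0$, the selector has cost at most $\varrho$. Hence $\varrho=\bar\varrho=\varrho_*$, and the selector is optimal.

Finally, $\cG_*$ is nonempty by Lemma~\ref{L-occ}(a), tight by (c), and closed by lower semicontinuity. The continuity assertion follows from (d).
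\end{proof}

\section{Asymptotic optimality}\label{S-opt}

Whenever $\varrho_*<\infty$, we fix $V$ and $k$ from Theorem~\ref{T-HJB} and write $\omega=\omega_{k+1}$. We also define
\[
\sigma=LV+r-\varrho_*\ge0\quad\text{on }\cK,\qquad \cZ_*(y)=\{z\in\cZ(y):\sigma(y,z)=0\}.
\]
By Lemma~\ref{L-occ}(c), $\uppi(\sigma)=0$ for $\uppi\in\cG_*$. For $y\in\Rd$, let $[y]=h\lfloor y/h\rfloor$, taken coordinatewise. It belongs to $\Sn$ for large $n$. The \emph{cell} of $x\in\Sn$ is $\{y:[y]=x\}$.

\begin{lemma}\label{L-cons}
On $\cK_n$ we have $\cA_nV=LV+\cE_n+\cR_n$, with $|\cE_n|\le C\delta_n\omega$ and $|\cR_n|\le Ch\omega$. Moreover, for almost every $y\in\Rd$,
\[
\max_{z\in\cZ_n([y])}|\cR_n([y],z)|=o(h).
\]
\end{lemma}

\begin{proof}
The bound on $\cE_n$ follows from \eqref{bbd} and Theorem~\ref{T-HJB}(i). By \eqref{gen}, \eqref{En} and Taylor's formula,
\begin{align*}
\cR_n={}&\sum_ia^n_i\int_0^1(1-t)\bigl[\partial_{ii}V(x+the_i)-2\partial_{ii}V(x)+\partial_{ii}V(x-the_i)\bigr]\,\D t\\
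&-h\sum_i\int_0^1(1-t)\bigl[b^n_i\,\partial_{ii}V(x-the_i)-b_i\,\partial_{ii}V(x)\bigr]\,\D t .
\end{align*}
Theorem~\ref{T-HJB}(ii) bounds the first line by $Ch\omega$, and (i) bounds the second.

The second line is $o(h)$ locally uniformly, because $D^2V$ is continuous. Since $D^2V\in W^{1,p}_{\rm loc}$ with $p>d$, it is differentiable almost everywhere \cite[Section~6.2]{EG}. Let $y$ be a point of differentiability. Then $D^2V$ differs from an affine function by $o(h)$ within distance $O(h)$ of $y$. So the first line is $o(h)$ at $x=[y]$.
\end{proof}

Lemmas~\ref{L-occ}(c) and~\ref{L-cons} give the identity on which the proofs rest:
\begin{equation}\label{identity}
\uppi(r)=\varrho_*+\uppi(\sigma)+\uppi(\cE_n)+\uppi(\cR_n)\qquad\text{for }\uppi\in\cG_n\text{ with }\uppi(r)<\infty .
\end{equation}

The next lemma measures the cost of rounding an optimal action. For $[y]\in\Sn$ and $\zeta\in\cZ_*(y)$ let
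\begin{equation}\label{tau}
\tau_n(y,\zeta)=\min_{z\in\cZ_n([y])}\bigl\{\sigma([y],z)+h|z-\zeta|\bigr\}.
\end{equation}

\begin{lemma}\label{L-round}
There is a constant $C_*$ such that $\tau_n(y,\zeta)\le C_*h\,\omega([y])$. If $r\in\cC^1(\R^d_+)$, then $\tau_n(y,\zeta)=o(h)$ for almost every $y$ and every $\zeta\in\cZ_*(y)$.
\end{lemma}

\begin{proof}
Transfer $\zeta$ to $\cZ([y])$ by Lemma~\ref{L-mimic}, and round its entries down to $h\ZZ$. This gives $z\in\cZ_n([y])$ with $|z-\zeta|\le Ch$. By Theorem~\ref{T-HJB}(i), $\sigma$ is locally Lipschitz with constant $C\omega$. The first claim follows.

Over each closed orthant of $\Rd$, the set $\cK$ is a polyhedral cone. We discard the points $y$ that have a zero coordinate, those where $\Lambda V$ is not differentiable, and those in the projection of a face of one of these cones whose projection has dimension less than $d$. This removes a null set.

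For any other $y$, let $P$ be the face containing $(y,\zeta)$ in its relative interior. Its span is defined by the constraints active at $(y,\zeta)$. These say that certain entries of $z$ vanish, certain row sums equal $x_i^+$, and certain column sums equal $x_j^-$. The span projects onto $\Rd$. So it contains a point $([y],z')$ with $|z'-\zeta|=O(h)$.

Consider the matrices $z$ that satisfy these equalities at $x=[y]$, together with
\[
\lfloor z'_{ij}/h\rfloor\le z_{ij}/h\le\lceil z'_{ij}/h\rceil\qquad\text{for all }i,j .
\]
They form a polytope containing $z'$. In the variables $z/h$ the right-hand sides are integers, and the row and column constraints are given by the incidence matrix of a bipartite graph. That matrix is totally unimodular, so the vertices are integral \cite[Chapter~19]{Sch}. Let $z_n\in h\ZZ^{d\times d}$ be a vertex.

The point $([y],z_n)$ is in the span of $P$ and within $O(h)$ of $(y,\zeta)$. Hence it lies in $P$ for large $n$, and $z_n\in\cZ_n([y])$. The restriction of $\sigma$ to $P$ is nonnegative, and it vanishes and is differentiable at the relative interior point $(y,\zeta)$. Its differential there is thus zero, and $\sigma([y],z_n)=o(h)$.
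\end{proof}

The lattices are null sets, so the almost everywhere statements above need a complement on the stationary laws. For $\uppi_n\in\cG_n$, let $\nu_n$ be its $x$-marginal and $p_n(y)=h^{-d}\nu_n(\{[y]\})$.

\begin{lemma}\label{L-dens}
Let $\uppi_n\in\cG_n$ be defined along a subsequence, with $\sup_n\uppi_n(r)<\infty$. Along a further subsequence, $\uppi_n$ converges weakly to some $\uppi\in\cG$ with $\uppi(r)\le\liminf\uppi_n(r)$, and $p_n$ converges in $L^1(\Rd)$. If moreover $\uppi_n(r)\to\varrho_*<\infty$, then $\uppi\in\cG_*$ and the following hold.
\begin{enumerate}
\item[(a)] $\uppi_n(g)\to\uppi(g)$ if $g$ is continuous on $\cK$ and $|g|\le C\omega$.
\item[(b)] $\nu_n(g_n)\to0$ if $|g_n|\le C\omega$ on $\Sn$ and $g_n([y])\to0$ in Lebesgue measure on bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence is tight by Lemma~\ref{L-occ}(c). For $f\in\cC_c^2$ we have $\sup_{\cK_n}|\cA_nf-Lf|\to0$, so its limit points lie in $\cG$. The bound on $\uppi(r)$ is lower semicontinuity.

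Let $P_t$ be the semigroup on $h\ZZ^d$ generated by $\sum_ia^n_i\Delta^h_i$. Each coordinate of this walk is $h$ times a difference of independent Poisson variables of mean $nta^n_i$. If $Y$ is Poisson with mean $\theta$, the laws of $Y$ and $Y+1$ are at $\ell^1$ distance $\Exp|Y/\theta-1|\le\theta^{-1/2}$. Hence
\[
|\nabla^h_iP_tf|\le Ct^{-1/2}\|f\|_\infty .
\]
The jump rates are $\uppi_n$-integrable, so $\uppi_n(\cA_nf)=0$ for all bounded $f$. Applying this to $P_sf$ and using \eqref{gen},
\[
|\nu_n(P_tf)-\nu_n(f)|=\Bigl|\int_0^t\uppi_n(b^n\cdot\nabla^hP_sf)\,\D s\Bigr|\le C\sqrt t\,\|f\|_\infty .
\]
For $y\in h\ZZ^d$ the last two displays give
\[
|\nu_n(f(\cdot+y))-\nu_n(f)|\le C(\sqrt t+|y|t^{-1/2})\|f\|_\infty .
\]
Take $t=|y|$. Since $p_n$ is constant on cells, we get $\|p_n(\cdot+y)-p_n\|_{L^1}\le C(|y|+h)^{1/2}$ for all $y\in\Rd$. Together with tightness, the Kolmogorov--Riesz theorem shows that $\{p_n\}$ is relatively compact in $L^1$.

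If $\uppi_n(r)\to\varrho_*$, then $\uppi(r)=\varrho_*$ by Theorem~\ref{T-HJB}. So $\omega$ is uniformly integrable by Lemma~\ref{L-occ}(d). This gives (a), and reduces (b) to a bounded set. There $g_n([y])$ is bounded and tends to $0$ in measure, while $p_n$ converges in $L^1$.
\end{proof}

\subsection{The rate of convergence}

Call a deterministic stationary Markov policy $z_n(\cdot)$ \emph{regular} if $\sigma(x,z_n(x))\le C_*h\,\omega(x)$ on $\Sn$. The greedy policy minimizes $\sigma(x,\cdot)$ over $\cZ_n(x)$, so it is regular by Lemma~\ref{L-round}.

\begin{lemma}\label{L-regular}
For large $n$, every regular policy satisfies $J^n(z_n)\le\varrho_*+C\delta_n$. Moreover $J^n(z_n)=\uppi_n(r)$ for some $\uppi_n\in\cG_n$ carried by the graph of $z_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L-cons}, $\cA_nV+r\le\varrho_*+K\delta_n\omega$ along $z_n$, for a constant $K$. The function $f=V+K\delta_n\Psi_{k+1}$ is bounded below by Theorem~\ref{T-HJB}(i). By Lemma~\ref{L-lyap} it satisfies $\cA_nf+r\le\varrho_*+C\delta_n(1+r)$. So Lemma~\ref{L-occ}(b) gives the bound.

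Lemma~\ref{L-occ}(a) provides $\uppi_n$. The chain is irreducible and nonexplosive, so it is positive recurrent with stationary law $\nu_n$. Its transition probabilities from $x$ to $x'$ converge to $\nu_n(x')$ and are bounded by $\nu_n(x')/\nu_n(x)$. Dominated convergence gives $J^n(z_n)=\uppi_n(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-rate}]
If $\Vn$ is bounded along a subsequence, Lemmas~\ref{L-occ}(a) and~\ref{L-dens} produce $\uppi\in\cG$ with $\uppi(r)<\infty$. Then $\varrho_*<\infty$ by Theorem~\ref{T-HJB}. This proves the first assertion.

Let $\varrho_*<\infty$. The upper bound is Lemma~\ref{L-regular}. Given a policy of finite cost $J$, take $\uppi\in\cG_n$ with $\uppi(r)\le J$. By \eqref{identity}, Lemma~\ref{L-cons} and Lemma~\ref{L-occ}(c),
\[
\uppi(r)\ge\varrho_*-C\delta_n\uppi(\omega)\ge\varrho_*-C\delta_n(1+\uppi(r)).
\]
Hence $J\ge\varrho_*-C\delta_n$.
\end{proof}

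\subsection{The second term}

\begin{proof}[Proof of Theorem~\ref{T-exp}]
It suffices to show that every subsequence has a further subsequence along which the assertions hold. We may thus assume that the bounded vector
\[
\delta_n^{-1}\bigl(h,\ a^n-\lambda,\ \ell^n-\ell,\ \mu^n-\mu,\ \gamma^n-\gamma\bigr)
\]
converges. Then $|\delta_n^{-1}\cE_n-\cE|\le o(1)\,\omega$ for a continuous function $\cE$ on $\cK$ with $|\cE|\le C\omega$. By Theorem~\ref{T-HJB}(iii), $\uppi(\cE)$ has a minimizer $\uppi^*$ on $\cG_*$. Since $\uppi(\omega)$ is bounded on $\cG_*$, we have $\delta_n^{-1}\min_{\cG_*}\uppi(\cE_n)\to\uppi^*(\cE)$. We must show that $(\Vn-\varrho_*)/\delta_n\to\uppi^*(\cE)$.

Let $\uppi_n\in\cG_n$ satisfy $\uppi_n(r)\to\varrho_*$, and pass to a subsequence with limit $\uppi\in\cG_*$ as in Lemma~\ref{L-dens}. Lemmas~\ref{L-cons} and~\ref{L-dens} give $\uppi_n(\cR_n)=o(h)$ and $\uppi_n(\cE_n)/\delta_n\to\uppi(\cE)$. So \eqref{identity} becomes
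\begin{equation}\label{master}
\uppi_n(r)=\varrho_*+\uppi_n(\sigma)+\delta_n\uppi(\cE)+o(\delta_n).
\end{equation}

\smallskip
\emph{Lower bound.} By Lemma~\ref{L-occ}(a) there are $\uppi_n\in\cG_n$ with $\uppi_n(r)\le\Vn+h^2$. The proof of Theorem~\ref{T-rate} shows that $\uppi_n(r)\to\varrho_*$. Since $\sigma\ge0$ and $\uppi(\cE)\ge\uppi^*(\cE)$, \eqref{master} yields
\[
\liminf\,(\Vn-\varrho_*)/\delta_n\ge\uppi^*(\cE).
\]

\smallskip
\emph{Upper bound.} Disintegrate $\uppi^*=\nu^*(\D y)\,v(\D\zeta\,|\,y)$. Since $\uppi^*(\sigma)=0$, we can change $v$ on a $\nu^*$-null set so that $v(\cdot\,|\,y)$ is carried by $\cZ_*(y)$ for every $y$.

We construct a deterministic policy by a random choice made once and for all. Independently for all $n$ and $x\in\Sn$, draw $y_x$ uniformly from the cell of $x$, and then draw $\zeta_x$ from $v(\cdot\,|\,y_x)$. Let $z_n(x)$ be the lexicographically first minimizer in \eqref{tau} for $(y_x,\zeta_x)$. Every realization of $z_n$ is a regular policy.

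For each ball $B$, Lemma~\ref{L-round} and dominated convergence give
\begin{align}
\Exp\int_B\Bigl(\frac{\sigma([y],z_n([y]))}h+|z_n([y])-\zeta_{[y]}|\Bigr)\D y
&\le\int_{B'}\!\int\frac{\tau_n(y,\zeta)}h\,v(\D\zeta\,|\,y)\,\D y\notag\\
&\longrightarrow0,\label{q1}
\end{align}
where $B'$ is a larger ball. Let $g\in\cC_c(\Rd\times\R^{d\times d})$. For large $n$, the sum $\sum_xh^dg(y_x,\zeta_x)$ has mean $\iint g\,v(\D\zeta\,|\,y)\,\D y$ and variance $O(h^d)$. By \eqref{q1} and the uniform continuity of $g$, it follows that
\begin{equation}\label{q2}
\int g(y,z_n([y]))\,\D y\longrightarrow\iint g(y,\zeta)\,v(\D\zeta\,|\,y)\,\D y
\end{equation}
in probability. Using countably many balls and a countable dense family of test functions, we can pass to a subsequence and fix a realization with two properties: \eqref{q2} holds for every $g$, and $h^{-1}\sigma([y],z_n([y]))\to0$ in $L^1_{\rm loc}$.

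Let $\uppi_n$ be the measure given by Lemma~\ref{L-regular} for this policy. By Theorem~\ref{T-rate} and that lemma, $\uppi_n(r)=J^n(z_n)\to\varrho_*$. Along a subsequence, $\uppi_n\to\uppi\in\cG_*$ and $p_n\to p$ in $L^1$. We have
\[
\uppi_n(g)=\int g([y],z_n([y]))\,p_n(y)\,\D y .
\]
Approximating $p$ in $L^1$ by functions in $\cC_c$ and using \eqref{q2}, we find that $\uppi=p(y)\,\D y\,v(\D\zeta\,|\,y)$. Both $p\,\D y$ and $\nu^*$ thus solve the stationary equation for the drift $\int b(y,\zeta)\,v(\D\zeta\,|\,y)$. By the uniqueness recalled in Section~\ref{S-diff}, $\uppi=\uppi^*$.

Lemma~\ref{L-dens}(b) gives $\uppi_n(\sigma)=o(h)$. Therefore \eqref{master} yields
\[
\Vn\le J^n(z_n)=\varrho_*+\delta_n\uppi^*(\cE)+o(\delta_n).
\]
This proves the expansion. In the standard case $b^n=b$ and $a^n_i-\lambda_i=h\ell_i$, which gives the formula for $\kappa$.

\smallskip
\emph{The greedy policy.} By Lemma~\ref{L-round}, $\sigma([y],z^*_n([y]))=o(h)$ for almost every $y$. As above, along a subsequence, $J^n(z^*_n)=\varrho_*+\delta_n\uppi(\cE)+o(\delta_n)$ for some $\uppi\in\cG_*$. Suppose that $\cZ_*(y)$ is a singleton for almost every $y$. The marginals of the elements of $\cG_*$ have densities, so all these elements use the same control. They therefore coincide, and $\uppi=\uppi^*$.
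\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{T-sharp}]
For (a) and (b), take $\lambda^n_i=n$ and $\mu^n_{ij}=\gamma^n_i=1$ for all $i,j$. Whatever the policy, the $X^n_i$ are independent $M/M/\infty$ queues, whose stationary laws are Poisson with mean $n$. In the limit they become Ornstein--Uhlenbeck processes with standard normal stationary laws. In both problems it is optimal to minimize $r(x,z)$ pointwise.

(a) Let $r(q)=(\sum_iq_i)^2$. The least value of $\sum_iq_i$ is $(\sum_ix_i)^+$, so $\varrho_*=d/2$. Let $Y$ be Poisson with mean $\theta=nd$. The identity $\Exp[(Y-\theta)g(Y)]=\theta\,\Exp[g(Y+1)-g(Y)]$ gives
\[
\Vn=\frac1n\,\Exp\bigl[((Y-\theta)^+)^2\bigr]=d\,\Prob(Y\ge\theta).
\]
Ramanujan's expansion (see \cite{FGKP}) states that $\Prob(Y\ge\theta)=\frac12+\frac13(2\pi\theta)^{-1/2}+o(\theta^{-1/2})$ for integer $\theta\to\infty$. Hence $\kappa=\frac13\sqrt{d/(2\pi)}$.

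(b) Let $d=2$. The feasible values of $q_1$ are the points of $[\underline q,\overline q]$, intersected with $h\ZZ$ in the $n$-th system. Here $\underline q=(x_1^+-x_2^-)^+$ and $\overline q=x_1^+$. Consider the costs
\[
r_1=|q_1-1|,\qquad r_2=(q_1-1)^+,\qquad r_3=(1-q_1)^+ .
\]
The first limiting value is the sum of the other two. On the other hand,
\[
\sqrt n\,(\Vn_1-\Vn_2-\Vn_3)=\operatorname{dist}(\sqrt n,\ZZ)\;\Prob(\underline q<1<\overline q),
\]
where the probability is taken under the stationary law of $\hat X^n$ and has a positive limit. The right side does not converge. So one of the three costs has the stated property.

(c) Take $d=4$, $\gamma^n=0$, $\lambda^n_i=n+1$, $\mu^n_i=1$ and $\mu^n_{ij}=M$ for $i\ne j$, with $M$ chosen below. Then $\ell^n_i=h$, $\ell=0$ and $\Lambda=\Delta$.

Fix $n$ and a policy. The total departure rate is bounded, so with positive probability $X^n_i(1)\ge n$ for all $i$. As long as all $X^n_i\ge n$, no help is possible, and the $X^n_i$ are independent random walks with drift $1$. With positive probability they stay in this region forever and grow linearly. By Fatou's lemma the cost is infinite. Hence $\Vn=\infty$.

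For the diffusion we use a homogeneous superharmonic Lyapunov function, a device familiar from reflected random walks with zero drift \cite{AIM}. Let $y_i=x_i+\eps\sum_jx_j$, and put $F=(y_1y_2y_3y_4)^{3/4}$ on the open cone where all $y_i>0$. This cone contains $\R^4_+\setminus\{0\}$. On it $\partial_iF>0$ for all $i$, and
\[
\frac{\Delta F}F=\frac9{16}\Bigl|\sum_i\frac{\nabla y_i}{y_i}\Bigr|^2-\frac34\sum_i\frac{|\nabla y_i|^2}{y_i^2}=\Bigl(-\frac3{16}+O(\eps)\Bigr)\sum_iy_i^{-2}<0
\]
for a small fixed $\eps$.

Choose $\eta\le1/3$ so small that the closed cone $\mathcal D=\{|x^-|_1\le\eta|x|\}$, less the origin, lies in the open cone. Multiplying $F$ by an angular cutoff, we obtain a nonnegative $F_0\in\cC^2(\R^4)$ that is homogeneous of degree $3$ and equals $F$ near $\mathcal D\setminus\{0\}$. By homogeneity,
\[
\Delta F_0\le-c|x|,\qquad c|x|^2\le\partial_iF_0\le C|x|^2\qquad\text{on }\mathcal D .
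\]

On $\mathcal D$, lend all idle servers to a class $i^*$ with largest $x_i$. This is feasible, since $x_{i^*}\ge(1-\eta)|x|/2\ge|x^-|_1$. Off $\mathcal D$ take $z=0$. For large $M$ we then have, on $\mathcal D$,
\[
b\cdot\nabla F_0=\sum_jx_j^-\,(\partial_jF_0-M\partial_{i^*}F_0)\le0,
\]
and so $LF_0\le-c|x|$ there. Off $\mathcal D$ we have $|x|\le|x^-|_1/\eta$, and so $LF_0\le C+C|x^-|^3$. Finally, $L\sum_j(x_j^-)^4\le C-c|x^-|^4$ everywhere. Hence $\Phi=F_0+\sum_j(x_j^-)^4\ge0$ satisfies $L\Phi\le C-c|x|$ on $\R^4$ under this control. By Dynkin's formula its cost is finite, and $\varrho_*<\infty$.
\end{proof}

We end with two remarks.

\begin{remark}
Under (A), the convergence $\Vn\to\varrho_*$ holds for every continuous $r\ge0$ of polynomial growth, which contains \cite[Theorem~2.1]{Bis}. Indeed, choose $m$ with $r=o(\jb q^m)$. For each $\eps>0$ there is a Lipschitz $r_\eps\ge0$ with $|r-r_\eps|\le\eps\jb q^m$. By Lemma~\ref{L-lyap}, replacing $r$ by $r_\eps$ changes the cost of every policy by at most $C\eps$, uniformly in large $n$, and likewise for the diffusion. Now apply Theorem~\ref{T-rate} to $r_\eps$.
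\end{remark}

\begin{remark}
We do not give a classification when both (A) and (B) fail. In Theorem~\ref{T-sharp}(c), the limiting system lies on the boundary of the region where it can be stabilized. Whether \eqref{intro} holds throughout the interior of that region remains open.
\end{remark}

\end{document}
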